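\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\tcG}{\widetilde{\mathcal G}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\id}{\mathbf 1}

\begin{document}

\title{On the Fraser--Polterovich--Rosen norm for contactomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For contact manifolds with a periodic Reeb flow and a stable intersection property, Fraser, Polterovich and Rosen constructed a conjugation-invariant norm on the universal cover of the contactomorphism group, together with a quasi-isometrically embedded real line. We give a shorter proof of their theorem. Non-degeneracy and all the lower bounds come from one lemma, and the deformation of a non-negative loop into a positive one is no longer needed. We also prove their companion theorem, the maximality of the fragmentation norm, without using perfectness of contactomorphism groups.
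\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a group. A function $\nu\colon G\to[0,\infty)$ that vanishes exactly at the identity is called a \emph{conjugation-invariant norm} if
$$\nu(f^{-1})=\nu(f),\qquad \nu(fg)\le\nu(f)+\nu(g),\qquad \nu(gfg^{-1})=\nu(f)$$
for all $f,g\in G$. Such a norm is \emph{stably unbounded} if it grows linearly along the powers of some element.

On contactomorphism groups and their universal covers, unbounded norms of this kind have been obtained from
\begin{itemize}
\item generating functions, by Sandon \cite{S10} and Zapolsky \cite{Z13};
\item discriminant points, by Colin and Sandon \cite{CS15};
\item quasi-morphisms, by Borman and Zapolsky \cite{BZ15};
\item the Eliashberg--Polterovich order $\preceq$ of \cite{EP00}, by Fraser, Polterovich and Rosen \cite{FPR18}.
\end{itemize}
This paper concerns the last construction, in which an element is compared with the powers of a periodic Reeb flow. The main theorem of \cite{FPR18} assumes that the symplectization contains a compact set $B$ with the stable intersection property. It asserts that $\preceq$ is then anti-symmetric, so that the comparison defines a norm, and that this norm is large on elements whose Hamiltonians are large on a Reeb-invariant $B$.

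The longest part of the original proof is anti-symmetry. Following \cite[Proposition 2.1.B]{EP00}, one takes a non-constant non-negative loop and makes it positive on $B$ at all times \cite[Proposition 2.6]{FPR18}. Positivity is first spread in space by a product of conjugates. It is then spread in time by an auxiliary flow, run at a speed that has to be balanced against the Hamiltonian of the loop. The Legendrian version due to Chernov and Nemirovski \cite[Lemma 4.4 and Proposition 4.5]{CN16} has the same two stages. The lower bound for the norm is a separate argument. The real-valued refinements of the norm in \cite{AA23,N23} are not concerned with deriving orderability from an intersection property.

In Section~\ref{sec:constr} we reverse the logic. We first prove, for arbitrary paths and without assuming anti-symmetry, that
$$\textit{an element generated by a Hamiltonian positive on $B$ is never $\preceq\id$.}$$
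This contains the lower bound. It also applies to arbitrarily short paths, so to contradict it one needs positivity on $B$ at a \emph{single instant}. At the initial instant the Hamiltonian of a product is just a sum, and anti-symmetry follows in a few lines. Thus the spreading in time disappears, as does the preliminary choice of time-periodic Hamiltonians for a pair of comparable elements. The tools that remain, namely the suspension of a loop and the covering of a compact set by means of conjugates, are those of Eliashberg and Polterovich. The resulting Theorem~\ref{thm:main} contains Theorems 2.4, 2.8, 2.11, 2.15 and Corollary 2.12 of \cite{FPR18} (we use the arXiv numbering), with slightly sharper bounds. As in that paper, the intersection property is a hypothesis. We refer to \cite[Section 2.3]{FPR18} for examples, such as $T^*X\times S^1$ with $X$ closed.

Section~\ref{sec:obstr} is independent of Section~\ref{sec:constr}. It treats the companion result \cite[Theorem 3.3]{FPR18}, by which the fragmentation norm dominates every conjugation-invariant norm that is bounded $C^1$-near the identity. The original proof rests on Tsuboi's perfectness theorem \cite{T08}. We replace that theorem by an explicit factorization.

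\section{Constructions}\label{sec:constr}

\subsection{Preliminaries}

Let $V$ be a connected manifold, closed or open, with a contact form $\lambda$ whose Reeb flow $e_t$ is $1$-periodic. (Connectedness is tacitly assumed in \cite{FPR18}.) Denote by $\cG$ the identity component of the group of compactly supported contactomorphisms, and put $\cG_e=\{e_t\phi: t\in\R,\ \phi\in\cG\}$. Their universal covers are $\tcG$ and $\tcG_e$. If $V$ is closed then $\cG=\cG_e$. If $V$ is open then $\cG_e$ fibres over a circle with fibre $\cG$, and $\pi_2(S^1)=0$. In both cases $\tcG$ is a subgroup of $\tcG_e$. We put $\Pi=\pi_1(\cG)\subset\tcG$.

Paths are smooth, start at $\id$ and are lifted to $\tcG_e$. The lift of the Reeb flow is written $e^t$. The element $e=e^1$ lies in $\pi_1(\cG_e)$ and hence is central.

A contactomorphism $f$ induces an $\R_+$-equivariant map $\bar f$ of the symplectization $SV=V\times\R_+$, which preserves the form $s\lambda$. The \emph{Hamiltonian} of a path $\{f_t\}$ with vector field $X_t$ is the function $F_t=H(f_t)=s\lambda(X_t)$ on $SV$. For a path parametrized by $[0,1]$ we say that $F$ \emph{generates} $f_1$. The Hamiltonians that occur are the functions $su_t$, where $u_t\colon V\to\R$ depends only on $t$ outside some compact set. In particular $F/s$ is bounded. If $\{f_t\}$ and $\{g_t\}$ have Hamiltonians $F$ and $G$, the chain rule gives
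\begin{equation}\label{eq:rules}
\begin{gathered}
H(f_tg_t)=F_t+G_t\circ\bar f_t^{-1},\qquad H(f_t^{-1}g_t)=(G_t-F_t)\circ\bar f_t,\\
H(\psi f_t\psi^{-1})=F_t\circ\bar\psi^{-1}.
\end{gathered}
\end{equation}

Write $f\preceq g$ if $f^{-1}g$ is generated by a non-negative Hamiltonian. By \eqref{eq:rules}, the elements generated by such Hamiltonians are closed under products and conjugation. Hence $\preceq$ is reflexive, transitive and invariant under left and right multiplication. Moreover
\begin{equation}\label{eq:mono}
F\le G\quad\Longrightarrow\quad f_1\preceq g_1 .
\end{equation}
We call $V$ \emph{orderable} if $\preceq$ is anti-symmetric on $\tcG_e$.

Equip $SV\times T^*S^1$ with the Liouville form $\Lambda=s\lambda+r\,dt$ and the $\R_+$-action that scales $s$ and $r$. Let $\cO\subset T^*S^1$ be the zero section. The \emph{suspension} of a smooth loop $\varphi=\{\phi_t\}_{t\in S^1}$ in $\cG_e$ with Hamiltonian $\Phi$ is the equivariant diffeomorphism
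$$\Sigma_\varphi(w,r,t)=\bigl(\bar\phi_tw,\ r-\Phi_t(\bar\phi_tw),\ t\bigr).$$

\begin{defin}[\cite{EP00,FPR18}]\label{def:sip}
A compact set $B\subset SV$ has the \emph{stable intersection property} if every $\R_+$-equivariant Hamiltonian diffeomorphism maps $B\times\cO$ to a set that meets $SV\times\cO$. It has the \emph{strong stable intersection property} if $\Sigma_\varphi(SV\times\cO)$ meets $B\times\cO$ for every loop $\varphi$ whose class lies in $\Pi$.
\end{defin}

To treat both properties at once, we set $\Gamma=\{\id\}$ in the first case and $\Gamma=\Pi$ in the second. Either property enters only through the following fact, which is the argument of \cite[Proposition 2.3.B]{EP00}:
\begin{equation}\label{eq:zero}
\textit{if $[\varphi]\in\Gamma$, then $\Phi_t(w)=0$ for some $(w,t)\in B\times S^1$.}
\end{equation}
Indeed, $\Sigma_\varphi(SV\times\cO)=\{r=-\Phi_t(w)\}$, so in the second case \eqref{eq:zero} is the definition. In the first case, note that
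$$\Sigma_\varphi^*\Lambda=\bigl(s\lambda+\Phi_t(\bar\phi_tw)\,dt\bigr)+\bigl(r-\Phi_t(\bar\phi_tw)\bigr)dt=\Lambda .$$
A contraction of $\varphi$ through smooth loops therefore joins $\Sigma_\varphi$ to the identity by an equivariant isotopy preserving $\Lambda$. Its vector field $Y$ satisfies $i_Yd\Lambda=-d(\Lambda(Y))$, so the isotopy is Hamiltonian. Hence $\Sigma_\varphi^{-1}(B\times\cO)$ meets $SV\times\cO$, which is \eqref{eq:zero}.

\subsection{The norm $\nu$}

For $f\in\tcG_e$ put
$$\nu(f)=\min\{k\in\Z_{\ge0}: e^{-k}\preceq f\preceq e^k\}.$$
This is finite by \eqref{eq:mono}, since $e^k$ is generated by $ks$. Put also
$$\nu_+(f)=\inf\{k\in\Z: f\preceq e^k\},\qquad \nu_-(f)=\sup\{k\in\Z: e^k\preceq f\}.$$
For $f\in\tcG$ let $f'$ be its image in $\cG$, and define $\nu_*(f')=\min_{\gamma\in\Pi}\nu(f\gamma)$, the least value of $\nu$ on a lift of $f'$ to $\tcG$.

\begin{thm}[cf.\ \cite{FPR18}]\label{thm:main}
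\leavevmode
\begin{enumerate}
\item[(i)] If $V$ is orderable, then $\nu$ and $\nu_*$ are conjugation-invariant norms on $\tcG_e$ and $\cG$ respectively. Furthermore $\nu=\max(|\nu_+|,|\nu_-|)$ and $\nu(e^t)=\lceil|t|\rceil$.
\end{enumerate}
Suppose now that a compact set $B\subset SV$ has one of the two properties of Definition~\ref{def:sip}.
\begin{enumerate}
\item[(ii)] $V$ is orderable.
\item[(iii)] Let $B$ be invariant under $\bar e_t$ and let $c\in\R$. If $f\in\tcG_e$ is generated by a Hamiltonian with $F_t>cs$ on $B$ for all $t$, then $\nu(f)\ge\nu_+(f)>c$. If $B$ has the strong property and $f\in\tcG$, then also $\nu_*(f')>c$.
\item[(iv)] There is a one-parameter subgroup $\{h_t\}$ of $\tcG$ with $\nu(h_t)=\lceil|t|\rceil$. Thus $\nu$ is stably unbounded on $\tcG$, and $t\mapsto h_t$ is a quasi-isometric monomorphism $\R\to\tcG$. If $B$ has the strong property, then also $\nu_*(h_t')=\lceil|t|\rceil$.
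\end{enumerate}
\end{thm}

Part (i) is formal. The other three parts follow from the next lemma, in which $V$ is not assumed to be orderable and $F$ is not assumed to be periodic in time.

\begin{lemma}\label{lem:key}
Let $B$ have one of the two properties. If $f\in\tcG_e$ is generated by a Hamiltonian with $F_t>0$ on $B$ for all $t\in[0,1]$, then $f\not\preceq\gamma$ for every $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $f\preceq\gamma$. By \eqref{eq:mono} this remains true when $F$ is decreased, so we may take $F$ to be autonomous. Explicitly, choose $\eps,M>0$ and a compact neighborhood $K$ of the projection of $B$ to $V$ such that $F\ge\eps s$ over $K$ and $F\ge-Ms$ everywhere. Then replace $F$ by $su$, where $u\le\eps$ equals $\eps$ on the projection of $B$ and $-M$ outside $K$.

Let $\{f_t\}$ be the flow of $F$. Join $\id$ to $f^{-1}\gamma$ by a path $\{g_t\}$ with Hamiltonian $G\ge0$, parametrized so as to be constant near $t=0$ and $t=1$. The path $\{f_tg_t\}$ ends at $\gamma$ and has Hamiltonian
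$$\Phi_t=F+G_t\circ\bar f_t^{-1}\ge F .$$
Near both ends $\Phi_t=F$, so this path projects to a smooth loop in the class $\gamma$. Since $\Phi>0$ on $B$, this contradicts \eqref{eq:zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The set $\{f: e^{-k}\preceq f\preceq e^k\}$ is closed under inversion and, since $e$ is central, under conjugation. Multiplying inequalities gives the triangle inequality, and $\nu(f)=0$ forces $f=\id$ by anti-symmetry. So $\nu$ is a conjugation-invariant norm. All these properties pass to $\nu_*$, non-degeneracy because the minimum defining it is attained.

If $e^c\preceq\id$ with $c>0$, then $\id\preceq e^t\preceq\id$ for $0\le t\le c$, and the Reeb flow would be constant. Hence $e^a\preceq e^b$ exactly when $a\le b$. This gives the value of $\nu(e^t)$. It also shows that $\nu_\pm$ are finite with $\nu_-\le\nu_+$, whence $\nu=\max(\nu_+,-\nu_-)=\max(|\nu_+|,|\nu_-|)$.

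\smallskip
(ii) We must show that $\id\preceq f\preceq\id$ implies $f=\id$. Take a path $\{f_t\}$ from $\id$ to $f$ with Hamiltonian $F\ge0$. If $f\ne\id$, then for some $a<1$ the function $F_a$ is positive over a non-empty open set $U\subset V$. Since every subpath of $\{f_t\}$ is non-negative, we have $\id\preceq f_a$ and $f_{a+t}\preceq f\preceq\id$. Therefore
$$g_t:=f_{a+t}f_a^{-1}\preceq\id\qquad(0\le t\le1-a).$$
The group $\tcG$ acts transitively on the connected manifold $V$. So there are $\psi_1,\dots,\psi_k\in\tcG$ such that the sets $\psi_i(U)$ cover the projection of $B$. By bi-invariance,
$$p_t:=(\psi_1g_t\psi_1^{-1})\cdots(\psi_kg_t\psi_k^{-1})\preceq\id .$$
At $t=0$ every factor is the identity. By \eqref{eq:rules}, the Hamiltonian of $\{p_t\}$ at that instant is $\sum_iF_a\circ\bar\psi_i^{-1}$, which is positive on $B$. As $B$ is compact, the Hamiltonian stays positive on $B$ during some interval $[0,\tau]$, $\tau>0$. Lemma~\ref{lem:key}, applied to the path $\{p_{\tau t}\}$, gives $p_\tau\not\preceq\id$, a contradiction.

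\smallskip
(iii) By \eqref{eq:rules}, $e^{-c}f$ is generated by $(F_t-cs)\circ\bar e_{ct}$, which is positive on the invariant set $B$. Lemma~\ref{lem:key} gives $f\gamma\not\preceq e^c$, and hence $\nu_+(f\gamma)>c$, for every $\gamma\in\Gamma$. Taking $\gamma=\id$ proves the first assertion, and letting $\gamma$ run through $\Pi$ proves the second.

\smallskip
(iv) Both intersection properties pass to larger compact sets. Replacing $B$ by $\bigcup_{t\in[0,1]}\bar e_t(B)$, we may assume that it is invariant. Choose a compactly supported function $\chi\colon V\to[0,1]$ equal to $1$ on the projection of $B$, and let $\{h_t\}\subset\tcG$ be the flow of $s\chi$. For $t>0$ the element $h_t$ is generated by $ts\chi$. So \eqref{eq:mono} gives $\id\preceq h_t\preceq e^{\lceil t\rceil}$, and thus $\nu_*(h_t')\le\nu(h_t)\le\lceil t\rceil$. Part (iii) with $c=\lceil t\rceil-1$ gives the matching lower bounds. For $t<0$ use $h_t=h_{-t}^{-1}$.
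\end{proof}

\section{Obstructions}\label{sec:obstr}

\subsection{Overview}

Now let $V$ be any contact manifold, and let $G$ stand for $\cG$ or $\tcG$. A \emph{Darboux ball} is the image of a contact embedding of an open round ball about the origin in $(\R^{2n+1},dz-y\,dx)$. By the fragmentation lemma \cite{B97}, every $f\in G$ is a product of elements represented by isotopies that are compactly supported in Darboux balls. The least number of factors is the \emph{fragmentation norm} $\nu_F(f)$.

\begin{thm}[{cf.\ \cite[Theorem 3.3]{FPR18}}]\label{thm:frag}
If a conjugation-invariant norm $\mu$ on $G$ is at most $\delta$ on a $C^1$-neighborhood of the identity, then $\mu\le2\delta\,\nu_F$.
\end{thm}

The theorem follows at once from the next statement, applied to each factor.

\begin{prop}\label{prop:two}
Let $\cV\subset G$ be a $C^1$-neighborhood of the identity. Every element represented by an isotopy compactly supported in a Darboux ball is a product of two conjugates of elements of $\cV$.
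\end{prop}

For norms that are bounded $C^0$-near the identity, squeezing alone proves such a bound, as Serraille and Stojisavljevi\'c observed \cite{SS24}. In the $C^1$-topology squeezing makes matters worse: it multiplies the size of a vector field by up to $1/\eps$. However, it also creates room for about $1/\eps^2$ disjoint copies of the ball, among which the isotopy can be shared out. Playing rescaling against the number of copies is an idea from the perfectness proofs of Mather \cite{M74} and Tsuboi \cite{T08}. None of their analysis is needed here. We do not recover the version of Theorem~\ref{thm:frag} without the $C^1$-hypothesis, which \cite{FPR18} notes to follow from Rybicki's theorem \cite{R10}.

\subsection{An algebraic identity}

The following telescoping identity is a form of the displacement trick of Burago, Ivanov and Polterovich \cite[Section 2]{BIP08}. For a fixed element $\psi$ write $b^{(j)}=\psi^jb\psi^{-j}$.

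\begin{lemma}\label{lem:alg}
Let $H\subset G$ be a subgroup such that $H^{(0)},\dots,H^{(m)}$ commute pairwise. Let $b_0=\id,b_1,\dots,b_m\in H$, and put $g=\prod_{j=1}^m(b_jb_{j-1}^{-1})^{(j)}$. Then $b_m$ is the product of a conjugate of $g\psi$ and a conjugate of $\psi^{-1}$.
\end{lemma}

\begin{proof}
Set $k=\prod_{j=0}^{m-1}b_j^{(j)}$. Factors with different superscripts commute, so
$$g=\prod_{j=1}^m b_j^{(j)}\cdot\Bigl(\prod_{j=1}^m b_{j-1}^{(j)}\Bigr)^{-1}=b_m^{(m)}k\cdot\psi k^{-1}\psi^{-1}.$$
Hence $b_m^{(m)}=g\psi\cdot k\psi^{-1}k^{-1}$.
\end{proof}

\subsection{Boundedness}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Identify the Darboux ball with the ball $U$ of radius $R$ in $\R^{2n+1}$. Let $f$ be represented by an isotopy $\{f_t\}$ compactly supported in $U$, with vector field $X_t$, and put $A=\max_t\|X_t\|_{C^1}$. For a positive integer $m$ set
$$\eps=\frac1{3\sqrt m},\qquad D(x,y,z)=(\eps x,\eps y,\eps^2z).$$
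These dilations form a contact isotopy that maps every ball about the origin into itself. Cutting off its Hamiltonian shows that $f$ is conjugate in $G$ to the endpoint of the path $a_t=Df_tD^{-1}$, which is supported in $D(U)$. The linear maps $D$ and $D^{-1}$ have norms $\eps$ and $\eps^{-2}$. So the vector field $Y_t=D\circ X_t\circ D^{-1}$ of this path satisfies
$$\|Y_t\|_{C^1}\le A/\eps=3A\sqrt m .$$

Fix, independently of $m$, a contact vector field compactly supported in $U$ and equal to $\partial_z$ on the ball of radius $2R/3$. Let $\psi\in G$ be its flow at time $R/(3m)$. The set $D(U)$ lies in the ball of radius $R/3$ and in the slab $|z|<R/(9m)$. Hence, for $0\le j\le m$, the map $\psi^j$ acts on $D(U)$ as the translation by $jR/(3m)$ along the $z$-axis. The $m+1$ translates are pairwise disjoint and lie in the ball of radius $2R/3$.

Apply Lemma~\ref{lem:alg} with $b_j=a_{j/m}$, taking for $H$ the subgroup represented by isotopies compactly supported in $D(U)$. It expresses $f$ as the product of a conjugate of $g\psi$ and a conjugate of $\psi^{-1}$. The $j$-th factor of $g$ is generated by the vector field $\frac1mY_{(j-1+t)/m}$, translated to $\psi^j(D(U))$. These fields have disjoint supports, so $g$ is generated by their sum, whose $C^1$-norm is at most $3A/\sqrt m$.

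Thus the isotopies representing $g$ and $\psi$ are supported in a compact set independent of $m$, and they tend to the identity in $C^1$, uniformly in $t$, as $m\to\infty$. For large $m$ both $g\psi$ and $\psi^{-1}$ lie in $\cV$.
\end{proof}

\end{document}
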